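# Synthesizing Nested Relational Queries in Polynomial Time: Without Normalization and with Extensionality

Claude

*Autonomous unpublished manuscript*

**Abstract.** A specification defines a nested relation *implicitly* if it leaves at most one value for it once the inputs are fixed. Benedikt, Pradic and Wernhard showed that such a definition can be made *explicit* in the nested relational calculus (NRC). Their algorithm reads a cut-free proof of uniqueness. It runs in polynomial time if the proof is in a restrictive normal form, but reaching that form takes exponential time.

We show that an NRC definition can be extracted in polynomial time from every proof in their general calculus. The bound persists if we add equality at all types, extensionality, cuts on atoms, and arbitrary sound inferences within either copy of the specification. For the resulting system there is a converse: the smallest proof and the smallest definition have polynomially related sizes. If lemmas can be reused, or if universal cut formulas can mention both copies, then every definition may be exponentially larger than the proof. As an application we obtain a polynomial-time, proof-theoretic form of Gaifman's coordinatisation theorem.

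## 1. Introduction

A dataset can be described by saying how to compute it, or by saying which constraints it satisfies. A description of the second kind is a formula $\Sigma(\vec i,\vec a,o)$ about inputs $\vec i$, auxiliary objects $\vec a$ and an output $o$. It is an *implicit definition* when

$$\Sigma(\vec i,\vec a,o)\wedge\Sigma(\vec i,\vec a',o')\ \models\ o=o'. \tag{$\star$}$$

For flat relations, Beth's theorem [Bet53] turns a first-order implicit definition into a first-order query. Craig's interpolation method [Cra57] reads this query off any cut-free proof of $(\star)$ in polynomial time. In databases, this is a way to rewrite a query over views that determine it [SV05].

For *nested relations*, the equality in $(\star)$ compares sets of sets, and Craig's argument no longer applies. Benedikt, Pradic and Wernhard [BPW24] proved that Beth's theorem still holds, with bounded ($\Delta_0$) formulas as specifications and NRC as the query language. Their effective version involves two cut-free calculi, a general one and a restriction called *EL-normalized*. The polynomial bound is proved only for the restriction, in which every pending case distinction must be carried out before any quantifier is instantiated. General proofs are normalized first, at exponential cost.

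Even the general calculus excludes a basic form of reasoning.

**Example 1.1.** For a family of sets $X$, let $f(X)=\{a\cup b\mid a,b\in X\}$. A $\Delta_0$ formula can state that $X_1=f(i)$, $X_2=f(X_1)$, and so on up to $o=f(X_{n-1})$. The natural proof of $(\star)$ shows $X_1=X_1'$ by extensionality, uses this equation to show $X_2=X_2'$, and continues for $n$ rounds. The calculi of [BPW24] cannot express this proof, since they cannot derive an equation between sets and then use it.

Our first contribution removes both limitations (Theorem 4.4):

> *An NRC definition can be computed in polynomial time from any proof of $(\star)$ in the general calculus of [BPW24]. The same holds for tableau proofs with equality at all types, extensionality and cuts on atoms.*

We prove this for a still more liberal system, *split refutations*. Here each copy of $\Sigma$ may make any sound inference about its own variables, and only the interaction between the copies is regulated.

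The algorithm of [BPW24] works by induction on the output type and returns to the proof at every level. Ours traverses the proof once, maintaining a growing collection of objects that are NRC-definable from the inputs. Each copy of $\Sigma$ reports the value of a variable if that value lies in the collection, and reports a blank otherwise. One table of such reports serves as the interpolant whether or not a variable turns out to be definable. Consequently no subproof is processed twice.

Our second contribution shows how far such a theorem can go. Split refutations capture the size of NRC definitions up to a polynomial (Theorem 5.1). The exponential cost of normalization cannot be avoided (Proposition 5.2). Polynomial extraction fails if the tableaux are extended by reuse of lemmas or by universal cuts (Theorem 5.3).

Our third contribution concerns Gaifman's theorem on structures determined up to unique isomorphism. In [BPW24] it is used to derive the nested Beth theorem, and it is listed among the definability results that lack a proof-theoretic argument. We reverse that reduction and obtain polynomial-time extraction for it too (Theorem 6.1).

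**Organization.** Sections 2 and 3 cover related work and preliminaries. Section 4 states and proves the main result, and Section 5 studies its limits. Section 6 treats Gaifman's theorem, and Section 7 concludes. Two routine translations are given in the appendices.

## 2. Related work

The closest work is [BPW24], which combines the conference papers [BP21] and [BPW23]. Benedikt's recent survey [Ben26] describes effective synthesis for nested sets as the main result of this kind beyond relational data. We know of no later improvement of its bounds.

Several of our ingredients have precedents. Building an interpolant along a partitioned proof is Maehara's method [Tak87]. In our treatment of extensionality, the interpolants of the two premises either hold at a common point or define the set in question. This dichotomy comes from the Parameter Collection Theorem of [BPW24], a relative of the Chang–Makkai theorem [Cha64, Mak64]. There the point ranges over a given common set, and the proof must be normalized. The blanks in our reports allow us to drop both assumptions.

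Equations between symbols from the two sides are familiar from interpolation modulo theories [YM05]. Christ, Hoenicke and Nutz [CHN13] handle a cut on such an equation by collecting candidate terms in one premise and substituting them into the interpolant of the other. Our treatment of cuts follows that pattern, with a definable set of candidates. Interpolation with extensionality has been studied for arrays [BGR12, HS18]. There the goal is a quantifier-free interpolant, and exponential size can be necessary [HS18].

Reading a proof as a two-party protocol with unrestricted local steps follows Krajíček [Kra97]. Theorem 5.1 is in the spirit of the Karchmer–Wigderson characterization of formula size [KW90]. For Gaifman's theorem see [Gai74], [Hod93, Section 12.5] and [Pil26]. These accounts are model-theoretic and give no complexity bounds.

## 3. Preliminaries

### 3.1. Nested relations

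Types are built from a type $\mathfrak U$ of Ur-elements and a unit type, using products and $\mathsf{Set}$. We interpret $\mathfrak U$ by any nonempty set, and objects may be infinite. After reassociating products and dropping units, every type becomes a tuple of *simple types*

$$T::=\mathfrak U\mid\mathsf{Set}(T_1,\dots,T_k)\qquad(k\ge0).$$

The second form denotes sets of $k$-tuples. We call this conversion *flattening*. Unless we say otherwise, variables in formulas have simple types, and the output is a tuple $\vec o$ of variables.

### 3.2. $\Delta_0$ formulas

The *atoms* are $u=v$ and $\vec u\in y$, at all simple types. We identify $u=v$ with $v=u$. *Formulas* are built from atoms, negated atoms, $\top$ and $\bot$, using $\wedge$, $\vee$, $\forall\vec x\in y$ and $\exists\vec x\in y$. Negation is defined by duality, and entailment is over nested relations.

These are the extended $\Delta_0$ formulas of [BPW24]. A formula is $\Delta_0$ if its only atoms are equalities at type $\mathfrak U$. Equality at other types is expressed by a $\Delta_0$ macro $\equiv$. It is $=$ at $\mathfrak U$, it is componentwise on tuples, and on sets it is $u\subseteq v\wedge v\subseteq u$, where

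$$u\subseteq v\ :=\ \forall\vec z\in u\ \exists\vec w\in v\ \ \vec z\equiv\vec w .$$

A *negative clause* is built from negated atoms and $\bot$ using $\vee$. We write $\vec u\ne\vec v$ for any negative clause whose literals are exactly the $u_j\ne v_j$.

### 3.3. Nested Relational Calculus

The expressions of NRC [BNTW95] are

$$x,\quad \langle\rangle,\quad \langle E,E'\rangle,\quad \pi_jE,\quad \emptyset,\quad \{E\},\quad E\cup E',\quad E\setminus E',\quad \textstyle\bigcup\{E\mid x\in E'\}.$$

As in [BPW24], we add $\mathsf{get}(E)$, which returns the member of a singleton and a default value on other sets.

The following are definable with polynomial overhead and without $\mathsf{get}$: equality and membership tests, Boolean connectives, products, intersections, bounded quantifiers, comprehensions, and flattening and its inverse. For $E'$ of set type, "let $x=E$ in $E'$" abbreviates $\bigcup\{E'\mid x\in\{E\}\}$.

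The *size* of a formula, proof or expression is its number of symbols, with the types of all variables and subexpressions written out.

## 4. The effective result: generating NRC expressions from unnormalized proofs

### 4.1. Three proof systems and the statement of the main result

Fix $\Sigma(\vec i,\vec a,\vec o)$, and write $\Sigma'$ for $\Sigma(\vec i,\vec a',\vec o')$.

**The $\Delta_0$ calculus.** The general calculus of [BPW24, Section 5.1] works with unflattened types. In a sequent $\Theta;\Gamma\vdash\Delta$, the context $\Theta$ consists of membership atoms, while $\Gamma$ and $\Delta$ consist of $\Delta_0$ formulas. The calculus has:

- axioms for identity and $\bot$;
- rules that move a formula across $\vdash$ and negate it;
- right rules for $\wedge,\vee,\forall,\exists$, where $\exists x\in b$ can be instantiated by $t$ only if $t\in b$ lies in $\Theta$;
- reflexivity and replacement for equality of Ur-elements;
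- rules that expand a variable into a pair of fresh variables, and that reduce a projection of a pair.

A *$\Delta_0$ witness* is a proof tree for $\Sigma\wedge\Sigma'\vdash o\equiv o'$. Every $\Delta_0$ implicit definition has one [BPW24, Appendix F].

**Tableaux with extensionality.** The second system reasons directly about equality of sets.

**Definition 4.1.** A *tableau refutation* of a finite set $\Gamma$ is a finite tree of sets of formulas with root $\Gamma$. Every leaf contains $\bot$, or an atom together with its negation. At an inner node, the children extend the parent according to a rule below. The bar separates two children, and $\vec z$ is fresh.

$$
\begin{array}{lll}
\text{Rule}&\text{The parent contains}&\text{The children add}\\\hline
\wedge&\varphi\wedge\psi&\varphi,\ \psi\\
\vee&\varphi\vee\psi&\varphi\ \mid\ \psi\\
\exists&\exists\vec x\in y\ \varphi&\vec z\in y,\ \varphi[\vec z/\vec x]\\
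\forall&\forall\vec x\in y\ \varphi,\ \ \vec u\in y&\varphi[\vec u/\vec x]\\
\text{Refl}&&u=u\\
\text{Repl}&u=v,\ \ \varphi[u/x]&\varphi[v/x]\\
\text{Mem}&\vec u\notin y,\ \ \vec w\in y&\vec u\ne\vec w\\
\text{Ext}&x\ne y\text{ of set type}&\vec z\in x,\ \vec z\notin y\ \mid\ \vec z\in y,\ \vec z\notin x\\
\text{Cut}&&\neg A\ \mid\ A\quad(A\text{ any atom})
\end{array}
$$

A *tableau witness* is a tableau refutation of $\{\Sigma,\Sigma',\vec o\ne\vec o'\}$.

**Split refutations.** The third system records which copy of $\Sigma$ each variable and formula belongs to. We use $X$ for one of the two *sides* $L,R$, and $\bar X$ for the other.

**Definition 4.2.** A *position* consists of finitely many variables and two finite sets $\Gamma_L,\Gamma_R$ of formulas over them. Each variable is *owned* by one side, and some variables are marked *public*.

- A variable is *$X$-visible* if it is public or owned by $X$.
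- A formula is *$X$-local* if all its free variables are $X$-visible.
- An atom is *$X$-anchored* if it has the form $\vec u\in y$ or $u=y$ with $y$ $X$-visible. We call such a $y$ an *anchor*. A negative clause is $X$-anchored if all its atoms are.

Every member of $\Gamma_X$ must be $X$-local or an $X$-anchored negative clause.

**Definition 4.3.** A *split refutation* is a finite tree of positions in which each node follows one of these rules, for some side $X$.

- $\mathrm{Local}_X$. There are $k\le2$ children, possibly none. Child $j$ adds fresh variables $\vec z$ owned by $X$, and adds a set $\Delta_j$ of $X$-local formulas to $\Gamma_X$. The $X$-local members of $\Gamma_X$ must entail $\exists\vec z\,\bigvee_{j}\bigwedge\Delta_j$.
- $\mathrm{Clash}_X$. There are no children, and some atom $A$ has $A\in\Gamma_X$ and $\neg A\in\Gamma_{\bar X}$.
- $\mathrm{Cut}_X$ on an $X$-anchored negative clause $\kappa$. The first child adds $\kappa$ to $\Gamma_X$. The second makes public those variables of $\kappa$ that are not $X$-visible, and adds $\neg\kappa$ to $\Gamma_X$.
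- $\mathrm{Ext}_X$ on a member $x\ne y$ of $\Gamma_X$, where $x,y$ have set type, $x$ is $X$-visible and $y$ is $\bar X$-visible. The first child has fresh $\vec z$ owned by $X$, and adds $\vec z\in x$ to $\Gamma_X$ and $\vec z\notin y$ to $\Gamma_{\bar X}$. The second has fresh $\vec z$ owned by $\bar X$, and adds $\vec z\in y$ to $\Gamma_{\bar X}$ and $\vec z\notin x$ to $\Gamma_X$.

Fresh variables are not public when introduced. A *split witness* is a split refutation whose root has

$$\Gamma_L=\{\Sigma,\ \vec o\ne\vec o'\},\qquad\Gamma_R=\{\Sigma'\}.$$

At this root $L$ owns $\vec i,\vec a,\vec o$, the side $R$ owns $\vec a',\vec o'$, and only $\vec i$ is public.

The Local rule includes cuts on arbitrary $X$-local formulas. Its side condition is semantic, and the algorithm never needs to check it.

**Theorem 4.4** (Polynomial-time synthesis). *From a $\Delta_0$ witness, a tableau witness or a split witness for $\Sigma$, one can compute in polynomial time an NRC expression $E$ such that $\Sigma(\vec i,\vec a,\vec o)$ entails $E(\vec i)=\vec o$.*

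*The expression has the form $\mathsf{get}(E_0)$, where $E_0$ is $\mathsf{get}$-free and $\Sigma$ entails $E_0(\vec i)=\{\vec o\}$.*

**Application to views and queries.** In [BPW24, Section 5.1], determinacy of an NRC query by NRC views is expressed as an implicit definition with the views as inputs. The theorem therefore computes an NRC rewriting in polynomial time from a witness of determinacy in any of the three systems.

### 4.2. Tools for the main result

#### 4.2.1. Reduction to split witnesses

The first translation replaces the macro $\equiv$ by native equality. It is proved in Appendix A.

**Lemma 4.5.** *A $\Delta_0$ witness can be converted in polynomial time to a tableau witness for the flattened specification.*

**Lemma 4.6.** *Given a position and a tableau refutation of $\Gamma_L\cup\Gamma_R$ with $n$ nodes, one can compute in polynomial time a split refutation of that position with $O(n)$ nodes.*

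*Proof.* A literal of $\Gamma_{\bar X}$ whose atom $A$ is $X$-anchored can be *copied* to $\Gamma_X$. To do so, apply $\mathrm{Cut}_X$ on $\neg A$. One child receives the literal. The other receives its complement and is closed by Clash. After a positive literal has been copied, all its variables are $X$-visible.

We follow the tableau from the root, keeping every formula of the current branch in $\Gamma_L\cup\Gamma_R$. If Refl or Cut mentions a new variable, we first introduce it by a trivial Local step.

*Leaves.* If an atom and its negation are on different sides, use Clash. Otherwise the contradiction is local to one side, since positive atoms in $\Gamma_X$ are $X$-local. Use Local with no children.

*Rules $\wedge$, $\exists$, Refl, and $\vee$ on a local formula.* These are instances of Local.

*Rule $\vee$ on an anchored clause $\kappa_1\vee\kappa_2\in\Gamma_X$.* Cut on $\kappa_1$, and in the second child cut on $\kappa_2$. The two first children continue with the two subtrees of the tableau. In the remaining child, $\kappa_1\vee\kappa_2$, $\neg\kappa_1$ and $\neg\kappa_2$ are all $X$-local, so Local closes it.

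*Rule $\forall$.* If $\forall\vec x\in y\ \varphi$ lies in $\Gamma_X$, then $y$ is $X$-visible. Copy $\vec u\in y$ to $\Gamma_X$ and apply Local.

*Cut.* Every atom is anchored for some side $X$. Use $\mathrm{Cut}_X$.

*Mem.* Suppose $\vec w\in y$ lies in $\Gamma_X$, so that $\vec w$ and $y$ are $X$-visible. Copy $\vec u\notin y$ to $\Gamma_X$ and cut on the $X$-anchored clause $\vec u\ne\vec w$. Continue in the first child. In the second, $\vec u$ is also $X$-visible, and Local closes it.

*Ext.* Suppose $x\ne y$ lies in $\Gamma_X$. By symmetry we may assume that $x$ is $X$-visible. If $y$ is $X$-visible too, the step is an instance of Local. Otherwise it is an instance of $\mathrm{Ext}_X$.

*Repl.* Suppose $\varphi[u/x]\in\Gamma_X$, with $x$ free in $\varphi$. If $u$ is $X$-visible, first copy $u=v$ to $\Gamma_X$, making $v$ $X$-visible. When $\varphi[u/x]$ is $X$-local, Local now adds $\varphi[v/x]$.

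Otherwise $\varphi[u/x]$ is an $X$-anchored negative clause. So is $\kappa=\varphi[v/x]$, because if $u$ was an anchor then $v$ is now $X$-visible. Cut on $\kappa$ and continue in the first child. In the second, $v$ is $X$-visible, so $u=v$ can be copied. Then $\varphi[u/x]$, $u=v$ and $\neg\kappa$ are $X$-local and contradictory.

Each tableau node has produced a bounded number of nodes. ∎

#### 4.2.2. Universes and reports

Fix a split witness and values for the inputs. Let $\mathcal T$ be the set of types of its variables, closed under taking component types.

A *universe* $U$ has a set $U_T$ of objects of type $T$ for every $T\in\mathcal T$. It must be closed downwards: if $y\in U$ and $\vec u\in y$, then every $u_j$ is in $U$. Let $*$ be a new symbol, the *blank*. Put $c{\restriction}U=c$ if $c\in U$, and $c{\restriction}U=*$ otherwise. We apply this notation componentwise to tuples and maps.

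**Definition 4.7.** Let $I\subseteq U$ be universes. An *$(I,U)$-report* for a position is a map $s$ that sends each variable to $*$ or to an object of its type in $U$. It must send public variables into $I$.

Let $\alpha$ assign arbitrary objects to the variables owned by $X$. Write $\alpha_s$ for its extension by $s$ to the other variables. A negated atom counts as true if one of its variables has value $*$. We call $s$ *$X$-consistent via $\alpha$* if

$$\alpha_s{\restriction}U=s\qquad\text{and}\qquad\alpha_s\text{ satisfies }\Gamma_X .$$

The first condition gives $\alpha_s(x)=s(x)$ whenever either value lies in $U$. Note also that $X$-visible variables are never blank under $\alpha_s$, so $X$-local formulas have their usual meaning.

**Lemma 4.8.** *Let $I\subseteq U\subseteq U'$ be universes. If an $(I,U')$-report $s$ is $X$-consistent via $\alpha$, then so is the $(I,U)$-report $s{\restriction}U$.*

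*Proof.* The first condition is immediate. Passing from $\alpha_s$ to $\alpha_{s\restriction U}$ leaves $X$-visible variables unchanged and turns some other values into blanks. This preserves the truth of $X$-local formulas and of negative clauses. ∎

#### 4.2.3. Separating the two sides

We traverse the witness depth first, visiting first children before second children. Each node $v$ receives an *entry universe* $I_v$, an *exit universe* $O_v\supseteq I_v$, and a set $\Theta_v$ of $(I_v,O_v)$-reports.

- At the root, $I_v$ consists of the inputs and all objects nested inside them.
- A first child has the entry universe of its parent.
- A second child has the exit universe of its sibling as its entry universe.
- Except at Ext nodes, $O_v$ is the exit universe of the last child, or $I_v$ if there is none.

Write $\theta_v(s)$ for the statement $s{\restriction}O_v\in\Theta_v$. The next proof defines the sets $\Theta_v$, and the exit universes of Ext nodes.

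**Lemma 4.9** (Separation). *Let $U\supseteq O_v$ be a universe and $s$ an $(I_v,U)$-report for $v$. If $s$ is $L$-consistent, then $\theta_v(s)$ holds. If $s$ is $R$-consistent, then $\theta_v(s)$ fails.*

*Proof.* We use induction on the subtree at $v$. By Lemma 4.8 we may take $U=O_v$. We treat the rules for $X=L$. For $X=R$, exchange the sides and replace each $\theta$ by its negation. The subscripts $1,2$ refer to the children of $v$. Their entry universes contain $I_v$.

**Local.** Define

$$\theta_v(s)\ :\Longleftrightarrow\ \bigvee_j\ \exists\vec c\ \ \theta_j(s[\vec z\mapsto\vec c\,]),$$

where the components of $\vec c$ range over $O_v\cup\{*\}$.

Suppose $s$ is $L$-consistent via $\alpha$. The side condition gives some $j$ and values $\vec e$ for $\vec z$ that satisfy $\Delta_j$. With $\vec c=\vec e{\restriction}O_v$, the extended report is $L$-consistent for child $j$.

If $s$ is $R$-consistent, then every extension of it is $R$-consistent for every child. So $\theta_v(s)$ fails.

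**Clash.** Let $\theta_v(s)$ say that no variable of $A$ is blank under $s$ and that $A$ is true under $s$.

The atom $A$ is $L$-local and $R$-anchored. It therefore has an anchor visible to both sides. This anchor is public and has its value in $I_v$. If $s$ is $L$-consistent via $\alpha$, then $A$ is true under $\alpha_s$. By downward closure all variables of $A$ have values in $I_v$, so $s$ agrees with $\alpha_s$ on them and $\theta_v(s)$ holds.

If $s$ is $R$-consistent via $\beta$ and $\theta_v(s)$ holds, then $\beta_s$ agrees with $s$ on the variables of $A$. This contradicts $\neg A\in\Gamma_R$.

**Cut.** Let $F$ be the set of variables made public in the second child. Define

$$\theta_v(s)\ :\Longleftrightarrow\ \theta_1(s)\ \vee\ \big(s(F)\subseteq O_1\wedge\theta_2(s)\big).$$

Since $I_2=O_1$, the condition $s(F)\subseteq O_1$ makes $s$ a report for the second child.

Suppose $s$ is $R$-consistent. Then it is $R$-consistent for the first child, and also for the second if $s(F)\subseteq O_1$. So $\theta_v(s)$ fails.

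Suppose $s$ is $L$-consistent via $\alpha$. By Lemma 4.8, so is $t=s{\restriction}O_1$. If $\kappa$ is true under $\alpha_t$, then $t$ is $L$-consistent for the first child. This gives $\theta_1(t)$, which is the same as $\theta_1(s)$. If $\kappa$ is false under $\alpha_t$, none of its variables is blank. Hence $s(F)\subseteq O_1$ and $\alpha_s$ satisfies $\neg\kappa$. So $s$ is $L$-consistent for the second child, and $\theta_2(s)$ holds.

**Ext.** Put $V=O_2$. Let $t$ be an $(I_v,V)$-report for $v$. Let $\vec c$ range over tuples of values for $\vec z$ from $V\cup\{*\}$, and call $\vec c$ *full* if it has no blank. Abbreviate $\theta_j(t[\vec z\mapsto\vec c\,])$ by $\theta_j(t,\vec c)$. Define

$$
\begin{aligned}
D(t)&:=\{\vec c\text{ full}\mid\theta_1(t,\vec c)\},\\
a(t)&:\Longleftrightarrow\exists\vec c\ \big[\theta_1(t,\vec c)\wedge(\vec c\text{ not full}\vee\theta_2(t,\vec c))\big],\\
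b(t)&:\Longleftrightarrow\exists\vec c\ \big[\neg\theta_2(t,\vec c)\wedge(\vec c\text{ not full}\vee\neg\theta_1(t,\vec c))\big].
\end{aligned}
$$

*Claim 1. If $t$ is $L$-consistent via $\alpha$, then $b(t)$ fails. If $a(t)$ also fails, then $\alpha_t(x)=D(t)$.*

Recall that $L$ owns $\vec z$ in the first child and $R$ owns it in the second. The induction hypothesis gives:

- (L1) If $\vec e\in\alpha_t(x)$, then $\theta_1(t,\vec e{\restriction}V)$.
- (L2) If $\vec c$ is not full, or $\vec c\notin\alpha_t(x)$, then $\theta_2(t,\vec c)$.

A tuple satisfying $\neg\theta_2$ is therefore full and in $\alpha_t(x)$, so it satisfies $\theta_1$. Thus $b(t)$ fails.

Now assume that $a(t)$ fails, so every tuple satisfying $\theta_1$ is full and satisfies $\neg\theta_2$. By (L1), every $\vec e\in\alpha_t(x)$ equals $\vec e{\restriction}V$ and lies in $D(t)$. By (L2), every member of $D(t)$ lies in $\alpha_t(x)$.

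*Claim 2. If $t$ is $R$-consistent via $\beta$, then $a(t)$ fails. If $b(t)$ also fails, then $\beta_t(y)=D(t)$.*

Here the induction hypothesis gives:

- (R1) If $\vec c$ is not full, or $\vec c\notin\beta_t(y)$, then $\neg\theta_1(t,\vec c)$.
- (R2) If $\vec e\in\beta_t(y)$, then $\neg\theta_2(t,\vec e{\restriction}V)$.

A tuple satisfying $\theta_1$ is therefore full and in $\beta_t(y)$, so it satisfies $\neg\theta_2$. Thus $a(t)$ fails and $D(t)\subseteq\beta_t(y)$. If $b(t)$ fails and $\vec e\in\beta_t(y)$, then (R2) shows that $\vec e{\restriction}V$ is full and satisfies $\theta_1$. Hence $\vec e\in D(t)$.

We obtain $O_v$ by adding all the sets $D(t)$ to $V$, at the type of $x$. Their members are tuples from $V$, so $O_v$ is a universe. For an $(I_v,O_v)$-report $s$, put $t=s{\restriction}V$ and define

$$\theta_v(s)\ :\Longleftrightarrow\ a(t)\ \vee\ \big(\neg b(t)\wedge s(y)\ne D(t)\big).$$

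Suppose $s$ is $L$-consistent via $\alpha$. Then so is $t$, and $b(t)$ fails. If $a(t)$ holds we are done. Otherwise $\alpha_s(x)=\alpha_t(x)=D(t)$, because $x$ is $L$-visible. Since $\alpha_s$ satisfies $x\ne y$, we get $s(y)\ne D(t)$.

Suppose $s$ is $R$-consistent via $\beta$. Then so is $t$, and $a(t)$ fails. If $b(t)$ holds we are done. Otherwise $\beta_s(y)=\beta_t(y)=D(t)$, because $y$ is $R$-visible. This set lies in $O_v$, so $s(y)=D(t)$ and $\theta_v(s)$ fails. ∎

### 4.3. Proof of the main result

*Proof of Theorem 4.4.* By Lemmas 4.5 and 4.6 it suffices to treat split witnesses.

Let $O$ and $\theta$ belong to the root. Write $\theta(\vec d,\vec e;\vec d',\vec c)$ for the value of $\theta$ on the report that gives $\vec i$ its actual value and sends $\vec a,\vec o,\vec a',\vec o'$ to $\vec d,\vec e,\vec d',\vec c$. With quantifiers ranging over $O\cup\{*\}$, define

$$\psi(\vec c)\ :\Longleftrightarrow\ \exists\vec d'\ \forall\vec d\ \forall\vec e\ \ \neg\theta(\vec d,\vec e;\vec d',\vec c).$$

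Both $O$ and $\psi$ depend only on the witness and the inputs.

Suppose $\Sigma(\vec i,\vec a,\vec o)$ holds. Every report of the form $(\vec d,\vec e;\vec a{\restriction}O,\vec o{\restriction}O)$ is $R$-consistent. By Lemma 4.9, $\psi(\vec o{\restriction}O)$ holds.

If $\vec c$ differs from $\vec o$, including when it contains a blank, then every report $(\vec a{\restriction}O,\vec o{\restriction}O;\vec d',\vec c)$ is $L$-consistent. So $\psi(\vec c)$ fails. It follows that $\vec o{\restriction}O=\vec o$, and that

$$\{\vec c\text{ from }O\mid\psi(\vec c)\}=\{\vec o\}. \tag{1}$$

**Complexity.** It remains to express the left side of (1) in NRC. Let $n$ be the number of nodes plus the total size of the types of all variables in the witness.

Represent a universe by one NRC variable for each type in $\mathcal T$. Represent $*$ by $\emptyset$, and a reported object $c$ by $\{c\}$. A report is then a tuple of at most $n$ sets. The set of all $(I,U)$-reports is a product of at most $n$ factors. Restriction to $U$ is componentwise intersection with $U$. The test $\theta_j(s)$ is a restriction followed by a membership test in $\Theta_j$.

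The entry universe of the root is obtained by unnesting the inputs along each path in their types. At a node $v$, the definitions in Lemma 4.9 use only comprehension, bounded quantification, equality, membership, and a bounded number of tests $\theta_j$. They do not mention the formulas in Local steps. Thus $O_v$ and $\Theta_v$ have $\mathsf{get}$-free definitions of size polynomial in $n$, in terms of variables for the universes and tables computed before them.

Bind these definitions by nested lets, in traversal order, and end with (1). Each definition is written once. The resulting expression $E_0$ has size polynomial in $n$ and is produced in polynomial time. ∎

## 5. The limits of efficient synthesis

### 5.1. A converse

Every small definition comes from a small split witness. The proof is in Appendix B.

**Theorem 5.1.** *Given $\Sigma$ and a $\mathsf{get}$-free expression $E_0$ such that $\Sigma$ entails $E_0(\vec i)=\{\vec o\}$, one can compute a split witness for $\Sigma$ in polynomial time.*

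Together with Theorem 4.4, this shows that the least size of a split witness is polynomially related to $|\Sigma|$ plus the least size of such an $E_0$. In particular, split witnesses polynomially simulate every proof system from which such expressions can be extracted in polynomial time.

### 5.2. Normalization is exponential

Theorem 4.4 cannot be obtained by speeding up the normalization of [BPW24]. Their EL-normalized calculus is one-sided. Its axioms require $\top$ or an equation $x=x$ to be a member of the sequent. Its other rules, apart from $\wedge,\vee,\forall$, apply only if no formula in the conclusion has one of these three as its main connective.

**Proposition 5.2.** *There are specifications $\Sigma_n$ with $\Delta_0$ witnesses of size polynomial in $n$, whose EL-normalized witnesses all have at least $2^n$ leaves.*

*Proof.* Let $i,o$ have type $\mathsf{Set}(\mathfrak U)$, let the $a_j,b_j$ be distinct variables of type $\mathfrak U$, and put

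$$\Sigma_n:=\ o\equiv i\ \wedge\ \bigwedge_{j\le n}(a_j=b_j\vee a_j\ne b_j).$$

The general calculus derives $o\equiv o'$ from $o\equiv i$ and $o'\equiv i$ in a fixed number of steps, carrying the other conjuncts along.

The one-sided root sequent contains the $n$ conjunctions $a_j\ne b_j\wedge a_j=b_j$ as disjuncts. The rules $\wedge,\vee,\forall$ alone never lead from it to an axiom. So every branch of a normalized witness uses a restricted rule, and it must first split all $n$ conjunctions. Every branch therefore passes through at least $n$ binary nodes. ∎

### 5.3. Stronger systems do not admit polynomial extraction

Consider two extensions of tableau witnesses.

- *Lemma reuse.* A witness is a sequence of refutations. A leaf may be closed if it contains a substitution instance of a set refuted earlier.
- *Universal cuts.* Cut may be applied to any formula consisting of bounded universal quantifiers followed by a disjunction of literals.

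**Theorem 5.3.** *There are specifications $\Sigma_n$ that have witnesses of size polynomial in $n$ in each of these extensions, but whose NRC definitions all have size at least $2^n$.*

*Proof.* Let $\mathrm{Step}(Y,Z)$ be a $\Delta_0$ formula expressing $Z=f(Y)$, for the function $f$ of Example 1.1. The auxiliary variables $P_0,\dots,P_n$ are sets of pairs of families. Let $\Sigma_n$ be the conjunction of $(i,o)\in P_n$, of $\forall(Y,Z)\in P_0\ \mathrm{Step}(Y,Z)$, and of

$$\forall(Y,Z)\in P_k\ \exists(Y_1,W)\in P_{k-1}\ \big(Y_1=Y\wedge(W,Z)\in P_{k-1}\big)\qquad(1\le k\le n).$$

Every $(Y,Z)\in P_k$ satisfies $Z=f^{2^k}(Y)$. Conversely, suitable sets $P_k$ can be read off the orbit of any $i$ under $f$. Thus $\Sigma_n$ defines the total function $f^{2^n}$.

*Short witnesses.* Let

$$\Lambda_k=\{\Sigma_n,\ \Sigma_n',\ (Y,Z)\in P_k,\ (Y,Z')\in P_k',\ Z\ne Z'\}.$$

The set $\Lambda_0$ reduces to $\{\mathrm{Step}(Y,Z),\mathrm{Step}(Y,Z'),Z\ne Z'\}$. This has a fixed refutation, by completeness of the $\Delta_0$ calculus and Lemma 4.5.

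For $\Lambda_k$, obtain the midpoints $W,W'$ and cut on $W=W'$. The negative child contains an instance of $\Lambda_{k-1}$ on $Y,W,W'$. After Repl, the positive child contains an instance on $W,Z,Z'$. The goal itself reduces to an instance of $\Lambda_n$. This gives a short witness with lemma reuse.

With universal cuts, we instead cut successively, for $k=0,\dots,n$, on

$$\forall(Y,Z)\in P_k\ \forall(Y',Z')\in P_k'\ (Y\ne Y'\vee Z=Z').$$

The negative child yields $\Lambda_k$. We refute it as before, closing the two instances of $\Lambda_{k-1}$ with the preceding cut formula.

*Large definitions.* We use a standard growth estimate (compare [Koc06]). An expression with $m$ nodes in its syntax tree maps arguments of size at most $N$ to a value of size $O(N^{2^m})$. This follows by induction. For $\bigcup\{E_1\mid x\in E_2\}$, the exponent is at most $2^{m_2}(1+2^{m_1})\le2^{m_1+m_2+1}$. For every other constructor, the size is at most the sum of the sizes of its arguments plus a constant.

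Let $K=2^n$ and $i=\{\{1\},\dots,\{N\}\}$. Then $f^K(i)$ consists of all nonempty subsets of $\{1,\dots,N\}$ with at most $2^K$ elements. For fixed $n$, it has $\Omega(N^{2^K})$ members. Letting $N$ grow gives $m\ge K$. ∎

## 6. Structures defined up to unique isomorphism: an effective form of Gaifman's theorem

Let $\sigma$ be a finite relational signature containing a unary symbol $P$, and let $\sigma_0\subseteq\sigma\setminus\{P\}$. The *base* $M_0$ of a $\sigma$-structure $M$ is the $\sigma_0$-structure induced on $P^M$. A first-order sentence $\Phi$ is *rigidly relatively categorical* if, for all models $M,N$ of $\Phi$, every isomorphism $M_0\to N_0$ extends to exactly one isomorphism $M\to N$. With sorts coded by unary predicates, this is the implicit interpretability of [BPW24, Section 4.3].

Gaifman's theorem says that the models of such a sentence are uniformly interpretable in their bases. Its hypothesis quantifies over isomorphisms, so we must first say what a proof of the hypothesis is. We do this by treating back-and-forth types over the base as nested relations.

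For a tuple $\vec c$ from $M$, let $\mathrm{key}_0(\vec c)$ list the sets $\{c_j\}\cap P^M$ and the truth values at $\vec c$ of all atomic formulas, including equalities. Truth values have type $\mathsf{Set}()$. Put

$$\mathrm{key}_{k+1}(\vec c)=\{\mathrm{key}_k(\vec c\,d)\mid d\in M\}.$$

The only Ur-elements in these objects come from $P^M$. Let $\mathrm{Code}_k(M)$ consist of the images of the domain and relations of $M$ under $c\mapsto\mathrm{key}_k(c)$, together with the graph of this map on $P^M$. If the map is injective, $\mathrm{Code}_k(M)$ is an isomorphic copy of $M$ equipped with the embedding of the base.

Let $\Sigma_{\Phi,k}$ be the specification with input $M_0$ and auxiliary objects the domain $D$ and the relations of $M$. It states that $M$ is a model of $\Phi$ with base $M_0$, and that the output is $\mathrm{Code}_k(M)$. This is expressible in $\Delta_0$. We bound the quantifiers of $\Phi$ by $D$, and express $w=\mathrm{key}_{k+1}(\vec c)$ recursively by

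$$\forall d\in D\ \exists\vec u\in w\ \ \vec u=\mathrm{key}_k(\vec c\,d)\quad\wedge\quad\forall\vec u\in w\ \exists d\in D\ \ \vec u=\mathrm{key}_k(\vec c\,d).$$

**Theorem 6.1.** *A sentence $\Phi$ is rigidly relatively categorical if and only if, for some $k\ge1$:*

1. *$\mathrm{key}_k$ is injective on the elements of every model of $\Phi$, and*
2. *$\Sigma_{\Phi,k}$ has a tableau witness.*

*For such a $k$, one can compute from the witness, in polynomial time, an NRC expression that maps the base of every model $M$ to the isomorphic copy $\mathrm{Code}_k(M)$.*

*Proof.* An isomorphism that fixes the base pointwise preserves keys.

Assume (1) and (2). Given an isomorphism between the bases of two models, rename elements so that it is the identity. By (2) the models have the same code, and by (1) matching equal keys is an isomorphism between them. It fixes the base. It is the only such isomorphism, since every one preserves keys.

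Conversely, let $\Phi$ be rigidly relatively categorical. Then the base determines $\mathrm{Code}_k(M)$ for every $k$. Completeness and Lemma 4.5 give (2).

For (1), equality of keys within one structure is defined by first-order formulas $\varepsilon_k(\vec x,\vec y)$. The formula $\varepsilon_0$ says that the tuples have the same atomic type, and that $x_j=y_j$ whenever $P(x_j)$. The formula $\varepsilon_{k+1}$ is

$$\forall x\exists y\ \varepsilon_k(\vec xx,\vec yy)\ \wedge\ \forall y\exists x\ \varepsilon_k(\vec xx,\vec yy).$$

By induction, $\varepsilon_{k+1}$ implies $\varepsilon_k$.

Suppose (1) fails for every $k$. By compactness, some $\omega$-saturated model of $\Phi$ has distinct elements $c,d$ satisfying every $\varepsilon_k(c,d)$. Write $\vec c\sim\vec d$ when all $\varepsilon_k(\vec c,\vec d)$ hold. If $\vec c\sim\vec d$ and $e$ is any element, the formulas $\varepsilon_k(\vec c\,e,\vec d\,y)$ are finitely satisfiable, and hence realized. So $\sim$ has the back-and-forth property.

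Take a countable elementary substructure that contains $c,d$ and is closed under a choice of back-and-forth witnesses. The usual construction gives an automorphism of it that sends $c$ to $d$. By the definition of $\varepsilon_0$, this automorphism fixes the base pointwise, contradicting uniqueness.

The final assertion is Theorem 4.4. ∎

Condition (1) is the first-order entailment $\Phi\models\forall xy\,(\varepsilon_k(x,y)\to x=y)$. Both conditions therefore have finite certificates, and compactness is used only to show that these exist. To obtain an interpretation in place of an NRC expression, one can apply the exponential-time translation of [BPW24, Section 4.2].

## 7. Discussion and future work

Our bounds concern the size of a definition and the time needed to produce it. The extracted expression tabulates every report, so its evaluation time can be a polynomial of very high degree. Example 1.1 shows that exponential degree is sometimes necessary. It would be useful to identify proofs that guarantee a low degree.

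The extraction from split witnesses and its converse use no compactness. Both proofs remain valid if objects are required to be finite, in the Local rule and in the conclusions. Split witnesses thus also characterize the size of definitions over finite instances, although their Local steps cannot be checked effectively.

The lower bound for lemma reuse relies on cuts on equations between sets. We leave open whether polynomial extraction survives when subproofs may be shared in the cut-free $\Delta_0$ calculus.

## Appendix A. Proof of Lemma 4.5: from the $\Delta_0$ calculus to tableaux

**Flattening the proof.** Rename eigenvariables apart. Replace each variable by a tuple of variables of simple types, and reduce all projections. Every term of Ur-element or set type becomes a variable. Read a sequent $\Theta;\Gamma\vdash\Delta$ as the set $\Theta\cup\Gamma\cup\neg\Delta$, and retain all formulas along each branch.

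The rules for negation and for pairs then disappear, up to renaming. The right rules $\wedge,\vee,\forall,\exists$ become the tableau rules $\vee,\wedge,\exists,\forall$, respectively. The equality rules become Refl and Repl.

An identity axiom becomes a set containing some $\varphi$ and $\neg\varphi$. Such a set has a refutation with $O(|\varphi|)$ nodes, by induction on $\varphi$: apply $\wedge$ and then $\vee$, or $\exists$ and then $\forall$.

In polynomial time we obtain a refutation $\rho$ of $\{\Sigma\wedge\Sigma',\neg(\vec o\equiv\vec o')\}$. It uses neither Mem, Ext nor Cut, and all its equalities have type $\mathfrak U$.

**Replacing the macro.** We build a tableau witness by following $\rho$ from the root. The invariant is that each formula on the current branch of $\rho$ either lies on the new branch or is represented there as follows.

| Formula in $\rho$ | Representation |
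|---|---|
| $\Sigma\wedge\Sigma'$, possibly rewritten by Repl | both conjuncts |
| $\neg(\vec u\equiv\vec v)$ | $\vec u\ne\vec v$, with the same bracketing and $\bot$ for unit components |
| $\neg(u\subseteq v)$ | $\vec z\in u$ and $\vec z\notin v$, for some $\vec z$ |
| $\forall\vec w\in v\ \neg(\vec u\equiv\vec w)$ | $\vec u\notin v$ |

The invariant holds at the root. Literals and $\bot$ always lie on the new branch themselves, so closed leaves remain closed. We repeat every Refl step and every step whose main formula lies on the new branch. The remaining cases are these.

- A $\wedge$ step on the first row is skipped.
- A $\vee$ step that splits a tuple in the second row becomes a $\vee$ step on the clause.
- A $\vee$ step on $\neg(u\subseteq v)\vee\neg(v\subseteq u)$ becomes Ext on $u\ne v$, with new variables $\vec z$. The two children receive the representations in the third row.
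- For an $\exists$ step on the third row, substitute the recorded $\vec z$ for its eigenvariables throughout the subtree of $\rho$, and skip the step. It would add $\vec z\in u$, which is present, and a formula represented by $\vec z\notin v$. The later steps remain valid because eigenvariables were renamed apart.
- A $\forall$ step on the fourth row, using $\vec w\in v$, becomes Mem.
- A Repl step changes only variables of type $\mathfrak U$. In the first row, apply it to both conjuncts. In the third row it changes nothing. In the second and fourth rows, each free component of type $\mathfrak U$ has exactly one corresponding occurrence in the formula and one in its representation. So the same replacement applies to the representation.

Each node of $\rho$ produces at most two nodes. ∎

## Appendix B. Proof of Theorem 5.1: from expressions to split witnesses

We compile $E_0$ into a sequence of simple definitions, each with a short tableau proof of uniqueness.

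**Flat definitions.** A *flat definition* defines $u$ as a union of one or two comprehensions

$$\{\vec z\mid\vec y_1\in r_1,\dots,\vec y_l\in r_l,\ \varphi\}.$$

Here $\varphi$ is quantifier-free. The $r_j$ and the components of $\vec z$ are parameters or variables bound by the preceding generators.

The formula $\mathrm{Def}(u)$ has two parts. The first states, for each comprehension, that $\forall\vec y_1\in r_1\cdots\forall\vec y_l\in r_l\,(\neg\varphi\vee\vec z\in u)$. The second states that every $\vec w\in u$ satisfies $\exists\vec y_1\in r_1\cdots\exists\vec y_l\in r_l\,(\varphi\wedge\vec w=\vec z)$ for one of the comprehensions.

When the parameters are the same, $\{\mathrm{Def}(u),\mathrm{Def}(u'),u\ne u'\}$ has a polynomial-size refutation. Apply Ext. By symmetry, consider the child with $\vec w\in u$ and $\vec w\notin u'$. The second part of $\mathrm{Def}(u)$ supplies witnesses. Instantiating the first part of $\mathrm{Def}(u')$ with them, and applying Repl, gives $\vec w\in u'$.

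**Grouping definitions.** A *grouping definition* has the form

$$u=\{(\vec x,\{\vec w\mid(\vec x,\vec w)\in q\})\mid\vec x\in r\}.$$

Let $\mathrm{Fib}(\vec x,g)$ be the formula for the flat definition $g=\{\vec w\mid(\vec x_1,\vec w)\in q,\ \vec x_1=\vec x\}$. In this case $\mathrm{Def}(u)$ is

$$\forall\vec x\in r\ \exists(\vec x_1,g)\in u\ (\vec x_1=\vec x)\quad\wedge\quad\forall(\vec x,g)\in u\ \big(\vec x\in r\wedge\mathrm{Fib}(\vec x,g)\big).$$

Uniqueness again has a short proof. After Ext, suppose $(\vec x,g)\in u$ and $(\vec x,g)\notin u'$. We derive $\mathrm{Fib}(\vec x,g)$ and $\vec x\in r$. We then obtain $g'$ with $(\vec x,g')\in u'$ and $\mathrm{Fib}(\vec x,g')$. Cut on $g=g'$. The negative child is the flat case, and the positive child closes by Repl.

**Compiling the expression.** Let $F$ be a subexpression, and let $\vec x$ be the flattened tuple of variables in scope. Given a defined set $r$ of values for $\vec x$, we define the flattened graph

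$$G_F=\{(\vec x,F(\vec x))\mid\vec x\in r\}.$$

We start with $F=E_0$ and $r=\{\vec i\}$.

For variables, $\langle\rangle$, pairs and projections, one flat definition gives $G_F$ from $r$ and the graphs of the immediate subexpressions.

For $\emptyset$, singletons, unions and differences, one flat definition gives $q=\{(\vec x,\vec w)\mid\vec x\in r,\ \vec w\in F(\vec x)\}$. A grouping definition then gives $G_F$.

For $F=\bigcup\{F_1\mid y\in F_2\}$, first define $r_1=\{(\vec x,\vec y)\mid(\vec x,g)\in G_{F_2},\ \vec y\in g\}$ and compile $F_1$ over $r_1$. Then define $q=\{(\vec x,\vec w)\mid(\vec x,\vec y,g)\in G_{F_1},\ \vec w\in g\}$ and group it over $r$.

A last flat definition extracts the value $E_0(\vec i)$ from $G_{E_0}$. We have produced linearly many definitions, of variables $u_1,\dots,u_N$, with $u_N=E_0(\vec i)$.

**The witness.** A $\mathrm{Local}_L$ step introduces $u_1,\dots,u_N$, their formulas $\mathrm{Def}$, and

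$$\vec o\in u_N\ \wedge\ \forall\vec w\in u_N\ \ \vec w=\vec o .$$

This step is sound by the hypothesis on $E_0$. A $\mathrm{Local}_R$ step introduces the primed copies.

We continue with a tableau. For $j=1,\dots,N$, cut on $u_j=u_j'$. In the negative child, the earlier equations and Repl make the parameters of the two definitions identical, and the refutations above close it. In the last positive child, $u_N=u_N'$ gives $\vec o\in u_N'$ and hence $\vec o=\vec o'$, contradicting the goal clause.

This tableau is constructed in polynomial time. Lemma 4.6 converts it to a split refutation, which completes the witness. ∎
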